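\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fend}{end}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
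\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A ring spectrum structure on Generating Family Cohomology]
{A ring spectrum structure on Generating Family Cohomology and its realization by Legendrian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating family cohomology of a Legendrian submanifold of a 1-jet space carries a product $\mu_2$, which Myer defined by counting gradient flow trees modulo $2$. We show that $\mu_2$ is induced by the multiplication of an invariant associative ring spectrum, and we determine which ring spectra occur. Over compact bases with boundary they are exactly the finite nilpotent ones. For every such $A$ and all large $n$, some Legendrian $n$-sphere in $\R^{2n+1}$ realizes the trivial extension of $A$ by the shifted dual of its unitalization. The restriction to large $n$ is necessary: in every dimension there are nilpotent algebras with Poincar\'e duality that are not generating family cohomology rings.
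\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a closed $n$-manifold or $\R^n$, and give $J^1M=T^*M\times\R$ its standard contact structure. A generating family $F:M\times\R^N\to\R$ describes the Legendrian submanifold
\[\Lambda=\{(x,\partial_xF(x,e),F(x,e))\mid \partial_eF(x,e)=0\}.\]
The Reeb chords of $\Lambda$ correspond to the critical points of the difference function $w(x,e,e')=F(x,e)-F(x,e')$ at which $w>0$. When $F$ is linear-at-infinity, their Morse complex computes the generating family cohomology $GH^*(F)$; see \cite{Tr,FR}.

Myer \cite{My} counted gradient flow trees to define a product $\mu_2$ on $GH^*(F;\Z_2)$, and proved that it is invariant under equivalence of generating families and under Legendrian isotopy. Associativity and higher operations were left to future work. Tanaka and Traynor \cite{TT} later lifted the groups to a spectrum. They announced a multiplication on its dual and stated the expectation that it would lift $\mu_2$; see also the problems in \cite{Ca}. We construct a multiplication with this property and then find all of the algebraic structures that it produces.

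By a \textit{ring spectrum} we mean a non-unital $\mathbb E_1$-algebra in spectra. We write $H^i(A;\Bbbk)=\pi_{-i}(A\otimes\Bbbk)$, we write $A^+=\bS\oplus A$ for the unitalization, and $D$ denotes Spanier--Whitehead duality.

\begin{thm}\label{thm:A}
A linear-at-infinity generating family $F$ for a closed Legendrian $\Lambda\subset J^1M$ determines a ring spectrum $GR(F)$ with the following properties.
\begin{enumerate}
\item Its underlying spectrum is dual to the generating family spectrum of \cite{TT}. Thus, for every commutative ring $\Bbbk$, $GR(F)\otimes\Bbbk$ is an $A_\infty$ algebra with cohomology $GH^*(F;\Bbbk)$.
\item The induced product on $GH^*(F;\Z_2)$ is $\mu_2$. In particular, $\mu_2$ is associative.
\item Stabilization, fiber-preserving diffeomorphism and Legendrian isotopy induce equivalences of ring spectra.
\end{enumerate}
\end{thm}

Call a ring spectrum \textit{finite nilpotent} if it has a multiplicative filtration $A=\Fil^1A\leftarrow \Fil^2A\leftarrow\cdots$ by finite spectra that are eventually zero (Definition \ref{def:nil}). The lengths of Reeb chords give $GR(F)$ such a filtration. The construction of $GR(F)$ also applies to compact bases with boundary, for families that are regular in the sense of Section \ref{ssec:gf}. In that setting nilpotence is the only constraint. For closed Legendrians, duality \cite{ST,BST} forces further classes, and in high dimensions these are all that must be added.

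\begin{thm}\label{thm:B}
Let $A$ be a ring spectrum.
\begin{enumerate}
\item $A$ is finite nilpotent if and only if $A\simeq GR(F)$ for a regular generating family $F$ over a compact manifold with boundary. The Legendrian can be taken to be contractible.
\item If $A$ is finite nilpotent, then for every sufficiently large $n$ there is a Legendrian $\Lambda\subset\R^{2n+1}$, diffeomorphic to $S^n$, with a linear-at-infinity generating family $F$ such that
\[GR(F)\simeq A\ltimes\Sigma^{-n-1}D(A^+)\]
as ring spectra. Here $\ltimes$ denotes the trivial square-zero extension.
\end{enumerate}
\end{thm}

For example, every finite-dimensional nilpotent differential graded algebra over $\Q$ is the rationalization of such an $A$ (Lemma \ref{lem:rational}). It is therefore realized on a sphere, with all of its Massey products, and the remaining cohomology lies in degrees that tend to infinity with $n$.

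One would like nilpotence and duality to characterize the rings of Legendrian spheres in each fixed dimension. This is false in every dimension, already for $\mu_2$. Let $\Xi_m=\Z_2[\xi_1,\dots,\xi_m]/(\xi_1^2,\dots,\xi_m^2)$, placed in degree $0$, and let $\overline\Xi_m$ be its augmentation ideal.

\begin{thm}\label{thm:C}
Let $F$ be as in Theorem \ref{thm:A}, with $\dim M=n$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\overline\Xi_m$ is a retract of $GR(F)\otimes\Z_2$ as an $A_\infty$ algebra, or
\item $\Z_2\oplus GH^*(F;\Z_2)$, with the product $\mu_2$ and a unit adjoined, is isomorphic as a graded ring to $\Xi_m[\omega]/(\omega^2)$, where $|\omega|=n+1$.
\end{enumerate}
Then $m\le 2n+2$. On the other hand, for fixed $m$ and all large $n$, both conditions hold for some Legendrian sphere in $\R^{2n+1}$.
\end{thm}

Theorem \ref{thm:A} is the combination of Propositions \ref{prop:formula} and \ref{prop:inv} with Theorem \ref{thm:compare}. Theorem \ref{thm:B} is the combination of Proposition \ref{prop:nil} with Theorems \ref{thm:open} and \ref{thm:sphere}. We do not estimate the least dimension that works for a given $A$, and we do not claim that $2n+2$ is sharp. Nor do we identify the higher operations with counts of trees.

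Our construction takes endomorphisms of the sheaf of sublevel sets of $F$. This sheaf is well known. Shende \cite{Sh} compared its morphisms with generating family homology, and Courte and Shende \cite{CS} use its spectral version to classify generating functions. Given the sheaf, the existence of a multiplication is formal, so the main point of Theorem \ref{thm:A} is the comparison with flow trees. The realization problem for Poincar\'e polynomials of generating family homology was solved in \cite{BST}, and nontrivial cup and Massey products in linearized contact cohomology were found in \cite{CEKSW}.

The proof of Theorem \ref{thm:B} borrows Orlov's idea of embedding a finite algebra in a category with an exceptional collection and building that category by gluing \cite{Or}. It also uses doubling, in the spirit of \cite{Gu}, and a version with boundary of the Sabloff--Serre duality of \cite{KL}. Trivial extensions arise in a similar way in Seidel's suspension of Lefschetz fibrations \cite{Se}. Theorem \ref{thm:C} is related to the bounds on the Rouquier dimension of wrapped Fukaya categories in \cite{BC,HHL}, and its proof is a ghost argument of the kind used in \cite{Ro}; compare also \cite{ABI}.

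The paper is laid out as follows. After the background in Section \ref{sec:back}, we define $GR(F)$ in Section \ref{sec:sheaf} and compare its product with $\mu_2$ in Section \ref{sec:product}. In Section \ref{sec:real} we encode a finite nilpotent ring spectrum in a labelled cubical complex, turn the labels into a highly degenerate family of functions, and unfold that family. Section \ref{sec:sphere} closes up the resulting Legendrian, and Section \ref{sec:obstr} proves Theorem \ref{thm:C}.

\section{Background}\label{sec:back}

\subsection{Generating Family Background}\label{ssec:gf}
From now on $M$ is $\R^n$ or a compact manifold, possibly with boundary. A function $F:M\times\R^N\to\R$ is \textit{linear-at-infinity} if it agrees with a nonzero linear function of $e=(e_1,\dots,e_N)$ outside a compact set. We normalize that function to be $e_1$. We call such an $F$ a \textit{regular generating family} if $0$ is a regular value of $\partial_eF$, the map $(x,e)\mapsto(x,\partial_xF,F)$ embeds $\Sigma_F=\{\partial_eF=0\}$ in $J^1M$, and the same holds for the restriction of $F$ over $\partial M$.

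We use the following standard facts about a regular $F$; see \cite{FR,ST,TT}. The gradient of $w$ is bounded away from zero outside a compact set. The positive critical values of $w$ are the lengths of Reeb chords. The critical set at level $0$ is the diagonal copy of $\Sigma_F$, and it is nondegenerate of index $N$. The same statements hold over $\partial M$. Call $c$ \textit{regular} if it is a regular value of $w$ and of its restriction over $\partial M$. For regular $c$, the pair
\begin{equation}\label{eq:pair}
(M\times\R^{2N},\{w<c\})
\end{equation}
has finitely many relative cells up to homotopy. It varies by isotopy when $c$ or $F$ varies, with compact support, and $c$ stays regular. It is homotopically trivial for large $|c|$. We always choose $\epsilon>0$ so that all of $(0,\epsilon]$ is regular. Then $GH^i(F)$ is the cohomology in degree $i+N$ of \eqref{eq:pair} with $c=\epsilon$, and the spectrum of \cite{TT} is the $N$-fold desuspension of the suspension spectrum of this pair.

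\textit{Definable} will mean definable in the real exponential field, which is o-minimal \cite{Wi}. Cutoff functions built from $e^{-1/t}$ are smooth and definable. We need one consequence of Hardt's triviality theorem and of triangulation \cite[Chapters 8 and 9]{vdD}. If $\varrho\ge0$ is a continuous definable function on a compact definable set, then $\{\varrho=0\}\hookrightarrow\{\varrho\le\eta\}$ is a homotopy equivalence for all small $\eta>0$.

\begin{lem}\label{lem:linear}
Let $F(x,e)=e_1+\sum_{i\ge2}\theta_i(e_i)+b(x,e)$ be smooth, where $b$ is bounded and vanishes for $x$ outside a compact set. Suppose that for some $R$ we have $|\theta_i'(e_i)|=1$ (for $i\geq 2$) and $|\partial_{e_i}b|\le\frac12$ (for all $i$) whenever $|e_i|\ge R$. Then a fiber-preserving diffeomorphism takes $F$ to a linear-at-infinity function, which can be taken definable if $F$ is.
\end{lem}

\begin{proof}
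Obtain $F_1$ from $F_0=F$ by multiplying $b$ by a compactly supported function of $e$ that equals $1$ near $[-R,R]^N$ and has very small derivative. Let $F_s=(1-s)F_0+sF_1$. Outside $[-R,R]^N$ we have $|\nabla_eF_s|\ge\frac14$. So the vector field $(F_0-F_1)\nabla_eF_s/|\nabla_eF_s|^2$ is smooth and bounded, and its flow carries $F_0$ to $F_1$. Now use $e_1+\sum_{i\ge2}\theta_i(e_i)$ as the first coordinate.
\end{proof}

\subsection{Filtered Sheaves}
We work with stable $\infty$-categories \cite{HA} and with the six operations for sheaves of spectra \cite{Vo}. All spaces are locally compact and finite-dimensional, so equivalences can be checked on stalks. We write $\map$ for mapping spectra, $C^*(Y,Y')$ for relative sheaf cohomology with coefficients in the sphere spectrum $\bS$, and $\bS_Z$ for the constant sheaf on $Z$ extended by zero. Endomorphisms are multiplied in diagrammatic order, so a unital ring is the endomorphism ring of its free left module.

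A \textit{filtered sheaf} on $Y$ is a functor $t\mapsto\cH_t$ from $(\R,\le)$ to sheaves of spectra on $Y$. See \cite{KZ} for the relation with Tamarkin's category. Put
\[\cH(c)_t=\cH_{t+c},\qquad \hom(\cH,\cH')_c=\map(\cH,\cH'(c)).\]
Filtered sheaves have the convolution product $\otimes$ and are tensored over filtered spectra. So $\fend(\cH)=\hom(\cH,\cH)$ is a unital algebra in filtered spectra \cite[Section 4.7.1]{HA}. Since the negative numbers are closed under addition,
\[\cA(\cH)\coloneqq\colim_{c<0}\ \fend(\cH)_c\]
is a ring spectrum with a ring map to $\fend(\cH)_0$.

Pullback induces ring maps on $\fend$ and on $\cA$. These are equivalences for proper maps with convex fibers. If $Y'\to Y$ is proper and is a homeomorphism away from a closed set $Y_0\subset Y$ with preimage $Y_0'$, then proper base change gives
\begin{equation}\label{eq:descent}
\fend(\cH)\simeq\fend(\cH|_{Y'})\times_{\fend(\cH|_{Y'_0})}\fend(\cH|_{Y_0}),
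\end{equation}
and likewise for $\cA$. This includes Mayer--Vietoris for closed covers.

For an upper semicontinuous $f:Y\to\R$, let $\cS_f$ be the filtered sheaf $t\mapsto\bS_{\{f<t\}}$. Checking stalks shows that $\cS_f\otimes\cS_g\simeq\cS_{f+g}$.

\begin{lem}\label{lem:hom}
For continuous $f$ and $g$ we have $\map(\cS_f,\cS_g)\simeq C^*(Y,\{g>f\})$, naturally in $Y$, $f$ and $g$.
\end{lem}

\begin{proof}
The object $\cS_g$ is the fiber of the map from the constant filtered sheaf $\bS$ to $\mathcal K=(\bS_{\{g\ge t\}})_t$. We have $\map(\cS_f,\bS)=C^*(Y)$ because $\colim_t(\cS_f)_t=\bS$. Since $\cS_f=\colim_{\delta\searrow0}\cS_f(-\delta)$, in computing $\map(\cS_f,\mathcal K)$ we may replace $\mathcal K_t$ by $\lim_{s>t}\mathcal K_s$. This is the direct image of $\bS$ from the open set $\{g>t\}$. Hence
\[\map(\cS_f,\mathcal K)\simeq\lim_{s\le t}C^*(\{f<s\}\cap\{g>t\}),\]
where the limit is over the poset of intervals $[s,t]$. For each $y$ with $f(y)<g(y)$, the intervals contained in $(f(y),g(y))$ form a directed poset. By the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, the limit is $C^*(\{g>f\})$.
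\end{proof}

\begin{rem}\label{rem:cup}
The proof is local on $Y$, and it identifies forgetting supports with composition with $\cS_g\to\bS$. Consequently, a class $\alpha:\bS_Z\to\Sigma^j\bS$ supported on a closed set $Z\subset\{g\le f\}$ corresponds to the composite
\[\cS_f\to\cS_f\otimes\bS_Z\to\cS_g\otimes\bS_Z\xrightarrow{1\otimes\alpha}\Sigma^j\cS_g.\]
In particular, composition corresponds to the cup product.
\end{rem}

\subsection{Nilpotent Ring Spectra}

\begin{defn}\label{def:nil}
A ring spectrum $A$ is \textit{finite nilpotent} if there is a non-unital algebra $\Fil^1A\leftarrow\Fil^2A\leftarrow\cdots$ in decreasingly filtered spectra such that $\Fil^1A\simeq A$ as rings, every $\Fil^jA$ is a finite spectrum, and $\Fil^jA=0$ for large $j$.
\end{defn}

The suspension spectrum of a finite nilpotent semigroup with zero, filtered by its powers, is an example. The next lemma gives many more.

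\begin{lem}\label{lem:rational}
Every finite-dimensional nilpotent differential graded algebra $B$ over $\Q$ is equivalent to $A\otimes\Q$ for a finite nilpotent $A$.
\end{lem}

\begin{proof}
Filter $B$ by its powers, say with $B^{r+1}=0$, and work with filtered algebras modulo $\Fil^{r+1}$. Suppose that we have a finite filtered algebra $A$ and a map $A\otimes\Q\to B$ whose cofiber has $\gr^i=0$ for $i<j$. For $j=1$ we take $A=0$. The cofiber is a finite filtered rational complex, hence a sum of interval objects. So it is $C\otimes\Q$ for a finite filtered spectrum $C$ with $\gr^iC=0$ for $i<j$.

After we rescale this identification by a nonzero integer, the boundary map lifts to $\Sigma^{-1}C\to A$. Let $A'$ be the algebra obtained by freely making this map null. Then $A\otimes\Q\to B$ extends to $A'\otimes\Q$. The quotient $A'/A$ is built from the objects $A^+\otimes(C\otimes A^+)^{\otimes i}$ with $1\le i\le r$. Thus $A'$ is finite, and $A'/A$ agrees with $C$ in weights at most $j$. The new cofiber therefore has $\gr^i=0$ for $i\le j$, and we finish after $r$ steps.
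\end{proof}

\section{A Sheaf Approach to Generating Family Cohomology}\label{sec:sheaf}

\subsection{Setup of $GR(F)$}

\begin{defn}
For a continuous $F:M\times\R^N\to\R$, let $\cF=\pi_*\cS_F$, where $\pi$ is the projection to $M$. The \textit{generating family ring spectrum} is $GR(F)=\cA(\cF)$.
\end{defn}

The sections of $\cF_t$ over an open set $O$ are $C^*(O\times\R^N,\{F\ge t\})$. No regularity is assumed here, and in this definition and the next three results $M$ may also be a compact polyhedron. The sheaf of a function $G$ will be denoted $\cG$.

\begin{lem}\label{lem:box}
Let $B\subset\R^N$ be a box, let $\partial_+B$ be its face on which $e_1$ is largest, and let $B^\uparrow$ be the union of the translates of $B$ in the positive $e_1$ direction. Suppose that $F$ does not decrease along the straight-line retraction of $\R^N$ onto $B^\uparrow$, and that on $B^\uparrow\setminus B$ it increases with $e_1$, uniformly to $+\infty$. Then
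\[\cF\simeq\fib\big(\pi_*(\cS_F|_{M\times B})\to\pi_*(\cS_F|_{M\times\partial_+B})\big).\]
\end{lem}

\begin{proof}
The retraction preserves $\{F\ge t\}$, so we may restrict to $B^\uparrow$. Translation in $e_1$ deforms the closure of $B^\uparrow\setminus B$ into $\{F\ge t\}$ while preserving that set. So this closure contributes zero, and excision gives the formula.
\end{proof}

The lemma applies to every linear-at-infinity $F$. Since $B$ is compact, $\cF$ then commutes with base change, and $\pi_*\cS_{F+f}\simeq\cF\otimes\cS_f$ for a bounded continuous function $f$ on $M$. Also $\cF_t=0$ for large $|t|$.

\begin{lem}\label{lem:cells}
Let $X$ be a finite polyhedral complex. For each cell $\tau$ let $f_\tau:M\to\R$ be continuous, with $f_{\tau'}\ge f_\tau$ when $\tau'$ is a face of $\tau$. Put $\ell(x,e)=f_\tau(x)$ for $e$ in the interior of $\tau$. Then $\pi_*\cS_\ell\simeq\lim_\tau\cS_{f_\tau}$.
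\end{lem}

\begin{proof}
Compute $\pi_*$ as the limit over the open stars of the cells. On the star of $\tau$ we have $\ell\le f_\tau$, which gives a natural map from $\cS_{f_\tau}$ to the direct image from that star. It is an equivalence, because contracting the star to an interior point of $\tau$ does not decrease $\ell$.
\end{proof}

\begin{prop}\label{prop:formula}
If $F$ is linear-at-infinity and $f,g:M\to\R$ are bounded and continuous, then there is a natural equivalence
\[\hom(\cF\otimes\cS_f,\cF\otimes\cS_g)_{-c}\simeq\Sigma^NC^*(M\times\R^{2N},\{w+f-g<c\}).\]
In particular, for regular $F$ we have $GR(F)\simeq\Sigma^NC^*(M\times\R^{2N},\{w<\epsilon\})$.
\end{prop}

\begin{proof}
We take $f=g=0$; the general case is identical. Consider $\kappa:\pi_!\cS_F\to\pi_*\cS_F$. The stalk of its cofiber at $(x,t)$ is
\[\colim_{R\to\infty}C^*(\{|e|>R\},\{|e|>R,\ e_1\ge t\}).\]
So the cofiber is constant in $t$. Every map from a filtered sheaf that is constant in $t$ to a shift of $\cF$ is canonically null, because $\cF_t=0$ for $t\ll0$. Hence
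\begin{equation}\label{eq:kappa}
\map(\cF,\cF(-c))\simeq\map(\pi_!\cS_F,\pi_*\cS_F(-c)).
\end{equation}
By adjunction, base change and $\pi^!=\Sigma^N\pi^*$, the right side is
\[\Sigma^N\map(\cS_{F(x,e)},\cS_{F(x,e')+c}),\]
computed on $M\times\R^{2N}$. Now apply Lemma \ref{lem:hom}.
\end{proof}

The same proof works with coefficients in a commutative ring $\Bbbk$. Since \eqref{eq:pair} has finitely many cells, for regular $F$ the algebra $GR(F)\otimes\Bbbk$ is the $\Bbbk$-linear version of $\cA(\cF\otimes\Bbbk)$.

\begin{prop}\label{prop:nil}
If $F$ is regular, then $GR(F)$ is finite nilpotent.
\end{prop}

\begin{proof}
By Sard's theorem we may choose $\epsilon$ so that all $j\epsilon$ with $j\ge1$ are regular. Put $\Fil^j=\fend(\cF)_{-j\epsilon}$. This is a filtered algebra, and Proposition \ref{prop:formula} gives the required properties.
\end{proof}

\subsection{Invariance with respect to Equivalences and Legendrian Isotopy}

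\begin{prop}\label{prop:inv}
Fiber-preserving diffeomorphism, stabilization and Legendrian isotopy induce equivalences of the ring spectra $GR(F)$.
\end{prop}

\begin{proof}
A fiber-preserving diffeomorphism does not change $\cF$. For $F-u^2$, the retraction to $u=0$ preserves superlevel sets, so the sheaf is again $\cF$. For $F+u^2$, the set $\{F+u^2<t\}$ is a bundle of bounded open intervals over $\{F<t\}$, and integration along them identifies the sheaf with $\Sigma^{-1}\cF$. A desuspension does not change endomorphisms.

By persistence of generating families (see \cite[Section 3.4]{My}), a Legendrian isotopy lifts, after an equivalence, to a smooth path $F^s$ of linear-at-infinity generating families that agree outside a compact set. Regard the path as one function $F^I$ over $M\times[0,1]$. Restriction gives ring maps $GR(F^0)\leftarrow GR(F^I)\to GR(F^1)$. If $c>0$ is smaller than the length of every chord in the isotopy, then the pairs \eqref{eq:pair} form a trivial bundle over $[0,1]$. So both maps are equivalences by Proposition \ref{prop:formula}.
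\end{proof}

\section{Product Structure}\label{sec:product}

In this section $\partial M=\emptyset$, the coefficients are $\Z_2$, and the positive-valued critical points of $w$ are nondegenerate. Put $Y=M\times\R^{2N}$, and let $\pi_{12},\pi_{23},\pi_{13}:M\times\R^{3N}\to Y$ be the projections.

We recall the definition of $\mu_2$ from \cite[Sections 4--6]{My}. One chooses a Morse--Smale metric on $Y$ that is standard near the positive-valued critical points and at infinity. Let $W^-(p)$ and $W^+(p)$ be the unstable and stable manifolds of the upward gradient flow of $w$. A tree consists of half-infinite gradient trajectories, for split metrics, of the three functions
\[w(x,e,e')+Q(e''),\qquad w(x,e',e'')+Q(e),\qquad w(x,e,e'')-Q(e').\]
Here $Q$ is quadratic at infinity and its only critical point is a minimum. The first two trajectories leave critical points $p_1$ and $p_2$, and the third arrives at $p_0$. A trajectory is determined by its finite end, so the three spaces of trajectories are
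\begin{equation}\label{eq:three}
\pi_{12}^{-1}W^-(p_1),\qquad\pi_{23}^{-1}W^-(p_2),\qquad\pi_{13}^{-1}W^+(p_0).
\end{equation}
The coefficient of $p_0$ in the product of $p_1$ and $p_2$ counts the common points of these three manifolds after small generic displacements. The induced map on cohomology is $\mu_2$, and it does not depend on the displacements.

\begin{thm}\label{thm:compare}
The product on $H^*(GR(F);\Z_2)=GH^*(F;\Z_2)$ is $\mu_2$.
\end{thm}

\begin{proof}
We show that both products are given by convolution of classes with supports.

\textit{Step 1: flow trees.} Choose a box $B\subset\R^N$ so large that $F$ is linear, and the metric is standard, when a fiber variable is outside $B$. Let $B^\uparrow$ and $B^\downarrow$ be the unions of its translates in the positive and negative $e_1$ directions, so $B^\uparrow\cap B^\downarrow=B$. Along the flow of $w$, a variable $e\notin B$ moves in the positive $e_1$ direction and a variable $e'\notin B$ moves in the negative direction. If $M=\R^n$, then $x$ is stationary outside a compact set. Hence there is a compact $K\subset M$ with
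\begin{equation}\label{eq:supports}
W^-(p)\subset K\times B^\uparrow\times B^\downarrow,\qquad W^+(p)\subset K\times B^\downarrow\times B^\uparrow .
\end{equation}

Adding broken trajectories makes $W^-(p)$ a manifold with corners that maps properly to $\{w\geq\epsilon\}$; see \cite{We} and \cite[Section 5]{My}. As usual \cite{Sc}, the unstable manifolds of a Morse cocycle $a$ form a locally finite pseudocycle. It is Poincar\'e dual to a class $\alpha$ supported on its closure, and $\alpha$ maps to $[a]\in H^*(Y,\{w<\epsilon\})$. In the same way, the stable manifolds of a Morse cycle $z$, cut off at $w=\epsilon/2$, represent $[z]\in H_*(Y,\{w<\epsilon\})$. They have compact closure by \eqref{eq:supports}.

Let $\beta$ be the class of a second cocycle $b$. By \eqref{eq:supports}, the support of $\pi_{12}^*\alpha\cup\pi_{23}^*\beta$ lies in $\{e'\in B\}$. So we may integrate over $e'$ and set
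\[\alpha*\beta=(\pi_{13})_!(\pi_{12}^*\alpha\cup\pi_{23}^*\beta).\]
This class is supported in $\{w\ge2\epsilon\}$, because $w\circ\pi_{13}=w\circ\pi_{12}+w\circ\pi_{23}$. Its value on $[z]$ is the intersection number of the three pseudocycles made from \eqref{eq:three}. By \eqref{eq:supports}, their closures meet in a compact set away from the cutoff level, and this remains true under small displacements. So the intersection number is the count of trees. As $z$ was arbitrary, $\alpha*\beta$ represents $\mu_2([a],[b])$.

\textit{Step 2: composition.} Write $\cS=\cS_F$, and suppress shifts of degree and of filtration. Let $\Theta_\alpha$ and $\Theta_\beta$ be the endomorphisms of $\cF=\pi_*\cS$ that correspond to $\alpha$ and $\beta$. By \eqref{eq:kappa}, the map $\Theta_\alpha\circ\kappa:\pi_!\cS\to\pi_*\cS$ is the operator with kernel $\alpha$: one pulls back to $Y$, multiplies by $\alpha$ as in Remark \ref{rem:cup}, and integrates over $e$. The supports \eqref{eq:supports} give factorizations
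\begin{align*}
\Theta_\alpha\circ\kappa&:\ \pi_!\cS\xrightarrow{\alpha'}\pi_*\Gamma_{B^\downarrow}\cS\xrightarrow{\ \iota\ }\pi_*\cS,\\
\Theta_\beta\circ\kappa&:\ \pi_!\cS\longrightarrow\pi_!(\cS|_{B^\uparrow})\xrightarrow{\beta'}\pi_*\cS,
\end{align*}
where $\Gamma_{B^\downarrow}$ denotes sections with support in $M\times B^\downarrow$. Since $B^\uparrow\cap B^\downarrow$ is compact, restriction to $B^\uparrow$ gives a map $\lambda:\pi_*\Gamma_{B^\downarrow}\cS\to\pi_!(\cS|_{B^\uparrow})$.

We claim that $\Theta_\beta\circ\iota=\beta'\circ\lambda$. The two maps agree after precomposition with $\pi_!\Gamma_{B^\downarrow}\cS\to\pi_*\Gamma_{B^\downarrow}\cS$, since both become the restriction of $\Theta_\beta\circ\kappa$. The cofiber of this last map depends only on the germ of $\cS_t$ at the end of $B^\downarrow$, where $\cS_t$ is the constant sheaf for every $t$. So the cofiber is constant in $t$ and has no nonzero maps to shifts of $\cF$. This proves the claim.

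It follows that $\Theta_\beta\circ\Theta_\alpha\circ\kappa=\beta'\circ\lambda\circ\alpha'$. The right side multiplies by $\alpha$, integrates over $e$, multiplies by $\beta$, and integrates over the compact range of $e'$. By base change and the projection formula, it is the operator with kernel $\alpha*\beta$; compare \cite[Section 8.6]{CG}. Thus $\Theta_\beta\circ\Theta_\alpha=\Theta_{\alpha*\beta}$.
\end{proof}

\section{Realization over Manifolds with Boundary}\label{sec:real}

\subsection{Diagrams of Finite Spectra}
For a finite poset $\cQ$, let $\cD(\cQ)$ be the category of functors from $\cQ$ to finite spectra. Let $P_q\in\cD(\cQ)$ have value $\bS$ on $\{q'\ge q\}$ and zero elsewhere. The $P_q$ generate $\cD(\cQ)$ under shifts and cones, and $q\mapsto P_q$ exhibits $\cD(\cQ)$ as the free stable category on $\cQ^{op}$. In particular, $\map(P_p,P_q)$ is $\bS$ if $p\ge q$ and is zero otherwise. Extension by zero to a new greatest element $\top$, or to a new least element $\bot$, is a Kan extension and hence is fully faithful.

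A \textit{labelling} of a polyhedral complex $Z$ assigns to each cell $\tau$ an element $\lambda(\tau)\in\cQ$, with $\lambda(\tau')\ge\lambda(\tau)$ for faces $\tau'$ of $\tau$. The cells with label $\ge q$ form a subcomplex $Z_q$.

\begin{lem}\label{lem:label}
Suppose that $\cQ$ has a greatest element $\top$, and let $Y\in\cD(\cQ^{op})$. Then there are $k\geq0$ and a finite labelled simplicial complex $Z$, with a base vertex labelled $\top$, such that $\Sigma^kY(q)\simeq\Sigma^\infty Z_q$ naturally in $q$.
\end{lem}

\begin{proof}
The diagram $Y$ is built from finitely many shifted representable diagrams, and we induct on their number. We can suspend a model $Z$ by joining it with two points labelled $\top$. The attaching map of the next cell is a stable homotopy class of some $Z_q$. After enough suspensions, it is represented by a simplicial map from a triangulated sphere to $Z_q$. Attach the simplicial mapping cone, and give the new simplices the label $q$.
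\end{proof}

An \textit{exceptional collection} is a sequence $E_1,\dots,E_s$ of objects with $\End(E_i)=\bS$ and $\map(E_j,E_i)=0$ for $j>i$.

\begin{lem}\label{lem:embed}
Let $\cC$ be a stable category generated under shifts and cones by an exceptional collection whose mapping spectra are finite. Then there is an exact fully faithful functor $\cC\to\cD(\cQ)$ for some finite poset $\cQ$.
\end{lem}

\begin{proof}
Let $E=E_s$, and let $\cC_0$ be generated by the other objects. By induction we may assume that $\cC_0\subset\cD(\cQ)$, and that $\cQ$ has a greatest element $\top$ at which all objects of $\cC_0$ vanish. The category $\cC$ is determined by $\cC_0$ and the gluing functor $\map(-,E)|_{\cC_0}$. This functor takes finite values, so it is represented by an object $X_0\in\cC_0$; one builds $X_0$ by matching the values on the exceptional objects one at a time.

Let $Y\in\cD(\cQ^{op})$ be the pointwise dual of $X_0$. Then $\map(X,E)\simeq D(Y\otimes_\cQ X)$ for $X\in\cC_0$, where $\otimes_\cQ$ is the coend. Apply Lemma \ref{lem:label} to $Y$, and let $\cZ$ be the set of simplices of $Z$, ordered by reverse inclusion. Then $\lambda:\cZ\to\cQ$ preserves order. The base vertex contributes $X(\top)=0$, so
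\[\Sigma^kY\otimes_\cQ X\simeq\colim_{\tau\in\cZ}X(\lambda(\tau)).\]

Let $\cQ'=\cQ\sqcup\cZ\sqcup\{*\}$, with the additional relations $\tau<*$ for all $\tau\in\cZ$, and $\tau<q$ whenever $\lambda(\tau)\le q$. Right Kan extension $X\mapsto X'$ from $\cQ$ to $\cQ'$ is fully faithful, and it gives $X'(\tau)=X(\lambda(\tau))$ and $X'(*)=0$. Hence $\map(P_*,X')=0$, while $\End(P_*)=\bS$. The object $P_*$ is the fiber of the map between the constant diagrams supported on the downward closed sets $\cZ\cup\{*\}$ and $\cZ$. Therefore
\[\map(X',P_*)\simeq\Sigma^{-1}D\big(\colim_{\cZ}X\circ\lambda\big)\simeq\Sigma^{-k-1}\map(X,E),\]
naturally in $X\in\cC_0$. So $\cC_0$ and $\Sigma^{k+1}P_*$ generate a copy of $\cC$.
\end{proof}

\subsection{A Filtered Sheaf over a Polytope}
Let $\cP$ be a finite poset, and let $\Pi\subset\R^\cP$ be a compact convex polytope that consists of order-preserving functions $p\mapsto x_p$. The assignment $P_p\mapsto\cS_{x_p}$ extends to an exact functor $\Psi$ from $\cD(\cP)$ to filtered sheaves on $\Pi$.

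\begin{prop}\label{prop:polytope}
Let $A$ be finite nilpotent. There are a finite poset $\cP$ with least and greatest elements, a polytope $\Pi$ as above, and $V\in\cD(\cP)$ with $V(\top)=0$, such that $\cA(\Psi V)\simeq A$ as ring spectra. Moreover, $\cA(\Psi V)^+\to\fend(\Psi V)_c$ is an equivalence for $0\le c<1$.
\end{prop}

\begin{proof}
\textit{Step 1: an exceptional collection.} Suppose that $\Fil^jA=0$ for $j>r$. Regard $A^+$ as a $\Z$-filtered algebra with $\Fil^jA^+=A^+$ for $j\le0$. Let $\bS\langle i\rangle$ be the filtered spectrum corepresenting $\Fil^i$. For $0\le i\le r$ put
\[K_i=\bS\langle i+1\rangle/\bS\langle i\rangle,\qquad T_i=\bS\langle i+1\rangle/\bS\langle0\rangle,\qquad T=T_r .\]
Since $\map(K_i,-)=\Sigma^{-1}\gr^i$, the spectrum $\map(K_i,A^+\otimes K_j)$ is built from $\gr^{i-j}A^+$ and $\Sigma^{-1}\gr^{i-j-1}A^+$. So it is finite, it vanishes for $i<j$, and it is $\bS$ for $i=j$. We also have $\Fil^j(A^+\otimes T)=\Fil^{j-r-1}A^+/\Fil^jA^+$, whence
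\begin{equation}\label{eq:endT}
\map(T,A^+\otimes T)=\fib\big(\Fil^{r+1}(A^+\otimes T)\to\Fil^0(A^+\otimes T)\big)=\fib(A^+\to0)=A^+ .
\end{equation}
The same formulas hold with $\bS$ in place of $A^+$.

The augmentation $A^+\to\bS$ is an algebra in the category of arrows of filtered spectra. A filtered spectrum $X$ gives two left modules over this algebra,
\[LX=(A^+\otimes X\to X),\qquad L'X=(0\to X),\]
and there is a natural map $L'X\to LX$. Maps from $LX$, respectively $L'X$, to a module are maps from $X$ to its source, respectively its target. It follows that
\[L'K_r,\dots,L'K_0,LK_r,\dots,LK_0\]
is an exceptional collection with finite mapping spectra. By Lemma \ref{lem:embed}, the category $\cC$ that it generates embeds in some $\cD(\cQ)$. We may assume that $\cQ$ has least and greatest elements at which all objects of $\cC$ vanish.

\textit{Step 2: the diagram.} Let $\cP=\{0,\dots,r\}\times\{0,1\}\times\cQ$, and write $i(p)$ and $a(p)$ for the first two coordinates of $p\in\cP$. Define $V\in\cD(\cP)$ by
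\[V(i,0,-)=L'T_i,\qquad V(i,1,-)=LT_i .\]
Let $V'(i,a,-)=L'T_i$ and $V''=V/V'$. Then $V'$ is built from the $P_p$ with $a(p)=0$, and $V''$ is built from those with $a(p)=1$.

There are no nonzero maps from $L'X$ to $LX'/L'X'$, from $LT_i$ to $L(T_j/T_i)$ for $j>i$, or from $L'T_i$ to $L'(T_j/T_i)$. So the endomorphisms of $V$ and of $V'$ are those of their last terms. By \eqref{eq:endT}, right multiplication gives ring equivalences
\[\End(V)\simeq\End(LT)\simeq A^+,\qquad\End(V')\simeq\End(L'T)\simeq\bS,\]
and the restriction $\End(V)\to\End(V')$ is the augmentation. Its fiber is $A$.

\textit{Step 3: the polytope.} Write $p\succ q$ if $p\ge q$, $i(p)>i(q)$ and $a(p)=1$. Let
\[\Pi=\{x\in[0,2r+1]^\cP\mid x_p\ge x_q\text{ if }p\ge q,\ \ x_p\ge x_q+1\text{ if }p\succ q\}.\]
This polytope contains the functions $i$ and $a\cdot(i+1)$. For each $q$ it also contains $i+(r+1)\mathbf 1_{\{\cdot\,\ge q\}}$. Consequently $\max_\Pi(x_q-x_p)$ is at most $-1$ if $p\succ q$, is $0$ if $p\ge q$ and $p\not\succ q$, and is at least $1$ if $p\not\ge q$. By Lemma \ref{lem:hom},
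\[\hom(\Psi P_p,\Psi P_q)_c=C^*(\Pi,\{x_q-x_p>c\}),\]
which is $\bS$ when the convex set $\{x_q-x_p>c\}$ is empty, and is zero otherwise. Thus $\map(X,X')\to\hom(\Psi X,\Psi X')_c$ is an equivalence for $0\le c<1$. For $-1\le c<0$, the functor $\map^\succ(X,X')\coloneqq\hom(\Psi X,\Psi X')_c$ does not depend on $c$. On $(P_p,P_q)$ it agrees with $\map$ if $p\succ q$, and it vanishes otherwise.

\textit{Step 4: the ring.} We have $\hom(\Psi V',\Psi V'')_c=0$ for $c\le0$. So in these filtration degrees the endomorphisms of $\Psi V$ are those of the arrow $\Psi V'\to\Psi V$. Hence the ring map $\cA(\Psi V)\to\End(V)\to\End(V')$ factors through $\cA(\Psi V')$, which is zero because $\map^\succ(V',-)=0$. We obtain a ring map $\cA(\Psi V)\to A$. On spectra it is
\[\map^\succ(V,V)\simeq\map^\succ(V'',V)\longrightarrow\map(V'',V).\]

To see that its cofiber vanishes, filter both arguments by the coordinate $i$. On pieces with different values of $i$, the functors $\map^\succ$ and $\map$ agree, since the first argument has $a=1$. On the pieces with a common value $i$, $\map^\succ$ is zero and $\map$ is
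\[\map(LK_i/L'K_i,LK_i)=\fib\big(\End(LK_i)\to\End(K_i)\big)=\fib(\bS\xrightarrow{\simeq}\bS)=0 .\]
So $\cA(\Psi V)\simeq A$. The last assertion follows from $\End(V)\simeq A^+$ and Step 3.
\end{proof}

\subsection{From the Sheaf to a Generating Family}

\begin{lem}\label{lem:function}
With $\cP$, $\Pi$ and $V$ as above, there is a smooth definable $G_0:\R^\cP\times\R^N\to\R$ whose sheaf over $\Pi$ is a desuspension of $\Psi V$. Its fiber critical points lie in $B=[0,2]^N$, and over compact sets it has the form required in Lemma \ref{lem:linear}.
\end{lem}

\begin{proof}
The assignment $X\mapsto\map(X,P_\bullet)$ is an anti-equivalence from $\cD(\cP)$ to $\cD(\cP^{op})$. Apply Lemma \ref{lem:label} to $Y=\map(V,P_\bullet)$. Since $Y(\bot)=DV(\top)=0$, the resulting complex $Z$ is stably contractible.

Number the vertices of $Z$ by $1,\dots,N$, with the base vertex first. Radial projection identifies $Z$ with the cubical complex
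\[\{e\in[0,1]^N\mid\max_ie_i=1,\ \operatorname{supp}(e)\in Z\}.\]
Give each of its cubes the label of its support. Divide $B$ into unit cubes. Give the label $\top$ to the cubes of $\partial_+B$ and to the edge from $(1,0,\dots,0)$ to $(2,0,\dots,0)$. Give the label $\bot$ to all remaining cubes. Then $Z_q\to B_q/\partial_+B$ is a homotopy equivalence for $q\ne\bot$, and both sides are stably contractible for $q=\bot$. Dualizing back, we obtain
\begin{equation}\label{eq:V}
\Sigma^{-k}V\simeq\fib\Big(\lim_{\tau\subset B}P_{\lambda(\tau)}\to\lim_{\tau\subset\partial_+B}P_{\lambda(\tau)}\Big).
\end{equation}

Let $g_x:B\to\R$ take the value $x_{\lambda(\tau)}$ at the barycenter of each cube $\tau$, and extend it multilinearly over the cubes of side $\frac12$. Let $\ell_x$ equal $x_{\lambda(\tau)}$ on the interior of $\tau$. For $x\in\Pi$, the function $g_x$ does not decrease along rays in $\tau$ from the barycenter, so $\ell_x\le g_x$. If $x_{\lambda(\tau)}<t$, radial projection deforms $\tau\cap\{g_x\ge t\}$ into $\partial\tau$ within $\{g_x\ge t\}$. Doing this in order of decreasing dimension retracts $\{g_x\ge t\}$ onto the subcomplex $\{\ell_x\ge t\}$. By proper base change, $\pi_*\cS_g\to\pi_*\cS_\ell$ is an equivalence. The two functions agree on $\partial_+B$.

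Choose a smooth definable nondecreasing $\sigma:\R\to[0,2]$ that restricts to a homeomorphism of $[0,2]$, fixes the half-integers in $[0,2]$, and is flat at each of them. Then $g_x(\sigma(e_1),\dots,\sigma(e_N))$ is smooth, because each piecewise linear hat function composed with $\sigma$ is smooth. Put
\[G_0(x,e)=g_x(\sigma(e_1),\dots,\sigma(e_N))+\sum_i\theta_i(e_i).\]
Here the $\theta_i$ are smooth and definable, vanish on $[0,2]$, and have $|\theta_i'|=1$ near $\pm\infty$. We require $\theta_i'>0$ on $(-\infty,0)$. On $(2,\infty)$ we require $\theta_1'>0$, and $\theta_i'<0$ for $i\ge2$. By Lemmas \ref{lem:box} and \ref{lem:cells} and by \eqref{eq:V}, the sheaf of $G_0$ over $\Pi$ is $\Sigma^{-k}\Psi V$. The other assertions are clear.
\end{proof}

The fiber critical set of $G_0$ may have complicated topology. The next lemma removes it without changing the sheaf.

\begin{lem}\label{lem:cone}
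There is a smooth definable linear-at-infinity function $G_1$ over a compact neighborhood of $\Pi\times B$ with the following properties. Over $\Pi\times B$, its sheaf is the pullback of the sheaf of $G_0$, and its fiber critical set is contractible.
\end{lem}

\begin{proof}
Let $y\in\R^N$ be the new base variable, and put
\[z=\frac{e-y}{\sqrt{1+|e-y|^2}},\qquad d=\partial_eG_0(x,y),\qquad\Delta=|d|^2+\langle d,z\rangle+|z|^2 .\]
Then $\Delta\ge0$, with equality exactly when $e=y$ and $d=0$. Let $\chi$ be $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\chi'>0$ in between. Let $\vartheta$ vanish on $[0,1]$, with $\vartheta'<0$ to the left, $\vartheta'>0$ to the right, and $|\vartheta'|=1$ near $\pm\infty$. Take both smooth and definable. With a new fiber variable $u$, set
\[\widehat G(x,y,e,u)=G_0(x,e)-\chi(u)\Delta-\chi(u/2)|z|^2-\vartheta(u).\]
Moving $u$ towards $0$ does not decrease $\widehat G$, so its sheaf is that of $G_0$.

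Let $\Sigma\subset\Pi\times B$ be the fiber critical set of $G_0$ over $\Pi$. We list the fiber critical points of $\widehat G$.
\begin{itemize}
\item For $u\notin[0,1]$ there are none, since $\partial_u\widehat G\ne0$.
\item For $u=0$ they are the points with $(x,e)\in\Sigma$ and $y\in B$ arbitrary.
\item For $0<u<1$, the equation $\partial_u\widehat G=0$ says that $e=y$ and $(x,y)\in\Sigma$. For $u=1$ it says only that $e=y$. In both cases these points are critical, because $\partial_e\widehat G=(1-\chi(u))d$ when $e=y$.
\end{itemize}
The part at $u=0$ retracts onto $\{y=e\}$, since $B$ is convex. Increasing $u$ then retracts the whole set onto the part at $u=1$, which is a copy of $\Pi\times B$. So the critical set is contractible. The $e$-derivatives of $z$ tend to zero at infinity, so Lemma \ref{lem:linear} applies to $\widehat G$ and yields $G_1$.
\end{proof}

\begin{thm}\label{thm:open}
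Let $A$ be finite nilpotent. There is a regular generating family $G$ over a smooth compact domain $U\subset\R^m$, for some $m$, such that $\Sigma_G$ is contractible and $GR(G)\simeq A$. Moreover, $GR(G)^+\to\fend(\cG)_\epsilon$ is an equivalence.
\end{thm}

\begin{proof}
Write $v\in\R^N$ for all the fiber variables of $G_1$. Let $\beta:\R^N\to\R^N$ be smooth, definable and compactly supported, with $\beta(v)=v$ on an open ball $O$ that contains the fiber critical points. Put
\[G(x,y,\zeta,v)=G_1(x,y,v)+\langle\zeta,\beta(v)\rangle,\]
with base variables $(x,y,\zeta)\in\R^m$ near the polytope $\Pi'=\Pi\times B\times\{0\}$. Close to $\Pi'$, all fiber critical points lie in $O$, where $\partial_vG=\partial_vG_1+\zeta$ and $\partial_\zeta G=v$. So $\Sigma_G$ is cut out transversely and embeds in $J^1\R^m$.

Choose a smooth definable $\varrho\ge0$ with zero set $\Pi'$, and let $U=\{\varrho\le\eta\}$ for a small $\eta>0$. The set $Z=\{w=0,\ v,v'\in O,\ v\ne v'\}$ is a smooth hypersurface, since $\partial_\zeta w=v-v'$. By Sard's theorem we may assume that
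\begin{equation}\label{eq:sard}
\text{$\eta$ is a regular value of $\varrho$, of $\varrho|_{\Sigma_G}$, and of $\varrho|_Z$.}
\end{equation}
Then $U$ is smooth and the fiber critical set over $\partial U$ is cut out transversely. A double point of the Legendrian in $J^1\partial U$ would be a point of $Z$ at which $dw$ is a multiple of $d\varrho$, and \eqref{eq:sard} excludes this. So $G$ is regular over $U$. By definability and Lemma \ref{lem:cone}, $\Sigma_G\cap\{\varrho\le\eta\}$ is contractible for small $\eta$.

We next show that the ring map $GR(G|_U)\to GR(G|_{\Pi'})\simeq A$ is an equivalence. For large $R$, the straight-line retraction of $\R^N$ onto $B'=[-R,R]^N$ changes $G$ by composing it with nondecreasing $1$-Lipschitz functions. It therefore preserves $\{w<c\}$ for every $c>0$. So Proposition \ref{prop:formula} and compactness give
\[GR(G|_U)\simeq\colim_{c\searrow0}\Sigma^NC^*(U\times B'\times B',\{w<c\})\simeq\Sigma^NC^*(U\times B'\times B',\{w\le0\}),\]
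and likewise over $\Pi'$. Both members of the last pair are compact and definable. Hence, for small $\eta$, each is homotopy equivalent to its part over $\{\varrho=0\}=\Pi'$, as required.

Finally, the cofiber of $\fend(\cG)_{-\epsilon}\to\fend(\cG)_\epsilon$ is $\Sigma^NC^*(\{w<\epsilon\},\{w<-\epsilon\})$. By Morse--Bott theory, this pair is the Thom pair of a rank $N$ bundle over the contractible manifold $\Sigma_G$. So the cofiber is $\bS$. Taking $\epsilon<1$, the unit restricts over $\Pi'$ to a generator of the corresponding cofiber, by Proposition \ref{prop:polytope}. Hence the unit is itself a generator.
\end{proof}

\section{Realization by Legendrian Spheres}\label{sec:sphere}

We first identify the part of $GR(G)$ that vanishes on the boundary.

\begin{lem}\label{lem:dual}
Let $G$ be regular over a smooth compact domain $U\subset\R^m$. There is an equivalence of $GR(G)$-bimodules
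\[\fib\big(GR(G)\to GR(G|_{\partial U})\big)\simeq\Sigma^{-m-1}D(\fend(\cG)_\epsilon).\]
\end{lem}

\begin{proof}
We work with filtered sheaves on $U$ that satisfy $\cH_t=\colim_{s<t}\cH_s$. They form a closed symmetric monoidal category with unit $\cS_0$, in which $\cS_f$ is invertible for continuous $f$. Let $\mathcal T$ be the stable subcategory generated by these $\cS_f$. Say that $\cE$ is \textit{approximated} by a class of objects if, for every $\delta>0$, the structure map $\cE\to\cE(\delta)$ factors through an object of the class.

The sheaf $\cG$ is approximated by $\mathcal T$. Indeed, subdivide the box of Lemma \ref{lem:box} finely and put $f_\tau(x)=\min_\tau G(x,\cdot)$. The function $\ell$ of Lemma \ref{lem:cells} then satisfies $G-\delta\le\ell\le G$. It follows that $\cG$ is dualizable, since the cofiber of $\cG^\vee\otimes\cH\to\mathcal{H}om(\cG,\cH)$ has null structure maps and is therefore zero. The object $\cG^\vee\otimes\cG$ is also approximated by $\mathcal T$.

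For dualizable $\cE$, put $X_t=\Gamma(U;\cE^\vee_t)$ and $X_\infty=\colim_tX_t$. Evaluation $\cE\otimes\cE^\vee\to\cS_0$ and integration $C^*(U,\partial U)\to\Sigma^{-m}\bS$ give natural maps
\begin{equation}\label{eq:PD}
\Gamma(U,\partial U;\cE_c)\to\Sigma^{-m}D(X_\infty/X_{-c}).
\end{equation}
Let $\cE=\cS_f$ with $f$ smooth, and let $c$ be a regular value of $f$ and of $f|_{\partial U}$. Then \eqref{eq:PD} is Atiyah duality for the framed manifold $\{f\le c\}$, so it is an equivalence. Since such $c$ are dense, the structure maps of the cofiber of \eqref{eq:PD} between distinct values of $c$ vanish on homotopy groups. This property of $\cE$ is preserved by shifts, cones and approximation. So it holds for $\cS_f$ with $f$ continuous, then for $\mathcal T$, and then for $\cE=\cG^\vee\otimes\cG$.

This last object is self-dual, compatibly with the two actions of $\fend(\cG)_0$. Its sections at $c$ agree with $\fend(\cG)_c$ whenever $c$ is regular, and likewise over $\partial U$. Both sides of \eqref{eq:PD} are thus constant near $c=-\epsilon$, so the map is an equivalence there. Since $\fend(\cG)_c=0$ for large $c$, we have $X_\infty/X_\epsilon=\Sigma\fend(\cG)_\epsilon$.
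\end{proof}

\begin{lem}\label{lem:double}
Let $G$ be regular over a smooth compact domain $U\subset\R^n$. There is a regular generating family $F$ over $\R^n$ such that $\Sigma_F$ is the double of $\Sigma_G$ and, as ring spectra,
\[GR(F)\simeq GR(G)\times_{GR(G|_{\partial U})}GR(G).\]
\end{lem}

\begin{proof}
Write $U=U_0\cup C$, where $C=\partial U\times[0,1]$ is a collar with outward coordinate $s$. Pull $G$ back along a smooth map $U\to U$ that collapses $C$ to $\partial U$ and is a diffeomorphism elsewhere. This preserves regularity, the ring spectra, and the diffeomorphism type of $\Sigma_G$. So we may assume that $G$ does not depend on $s$ on $C$.

Let $H:\R^n\times\R\to\R$ be a linear-at-infinity family, modelled on $u^3-\rho(x)u$, as follows. Over $U_0\cup\{s<\frac12\}$ it has two fiber critical points, with values $\pm h(x)$. They cancel in a cusp at $s=\frac12$, and there are no others. On $U_0$, $h$ is a large constant $h_0$. On $C$ it depends only on $s$, with $h'<0$ for $0<s<\frac12$. We set $h=0$ for $s\ge\frac12$.

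Put $F=G+H$, and cut off the non-linear part of $G$ in the region $s>\frac23$, where $\partial_uH>0$. By Lemma \ref{lem:linear} we may treat $F$ as linear-at-infinity. Over $U_0$ it generates two copies of the Legendrian of $G$ that are far apart. Over the collar it generates the product of the embedded boundary Legendrian with a cusp, whose two branches have different slopes for $0<s<\frac12$. So $F$ is regular and $\Sigma_F$ is the double of $\Sigma_G$.

Pushing forward along $u$ first, and arguing as in Lemma \ref{lem:box} with the interval between the critical points, gives
\[\cF\simeq\cG\otimes\mathcal U,\qquad\mathcal U=\fib(\cS_h\to\cS_{-h}),\]
extended by zero outside $U$. Over $U_0$ the two terms are $\cG(\mp h_0)$. Since $\fend(\cG)_{c\pm2h_0}=0$ for small $|c|$, we get $\cA(\cF|_{U_0})\simeq GR(G)\times GR(G)$, and similarly over $\partial U_0$.

Over $C$, the functor $-\otimes\mathcal U$ gives a ring map $GR(G|_{\partial U})\to\cA(\cF|_C)$ whose restriction to $\partial U_0$ is the diagonal. We claim that this map is an equivalence. Put $X_c=\fend(\cG|_{\partial U})_c$. For $f,g\in\{h,-h\}$, the function $g-f$ is monotone in $s$. So projection along $s$ in Proposition \ref{prop:formula} gives, over $C$,
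\[\hom(\cG\otimes\cS_f,\cG\otimes\cS_g)_c\simeq X_{c-\max(g-f)}.\]
Three of these four terms are $X_c$, and the fourth is $X_{c-2h_0}=0$. Hence $\fend(\cF|_C)_c$ is the fiber of the difference map $X_c\oplus X_c\to X_c$, which proves the claim. The lemma now follows from \eqref{eq:descent} for the cover $U_0\cup C$.
\end{proof}

\begin{thm}\label{thm:sphere}
Let $A$ be finite nilpotent, and let $m$ be as in Theorem \ref{thm:open}. For every $n\ge\max(m+2,5)$ there is a regular generating family $F$ over $\R^n$ with $\Sigma_F\cong S^n$ and $GR(F)\simeq A\ltimes\Sigma^{-n-1}D(A^+)$.
\end{thm}

\begin{proof}
Keep the notation of the proof of Theorem \ref{thm:open}, and put $k=n-m$. Let
\[U_k=\{(x,x')\in U\times\R^k\mid\varrho(x)+|x'|^2\le\eta\}.\]
Condition \eqref{eq:sard} also holds for $\varrho+|x'|^2$, so the pullback of $G$ to $U_k$ is regular. Apply Lemma \ref{lem:double} to it to get $F$. Then $\Sigma_F$ is the boundary of
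\[\{\varrho+|x'|^2\le\eta\}\subset\Sigma_G\times\R^{k+1}.\]
This is a compact contractible manifold of dimension $n+1\ge6$. Its boundary is simply connected, since it has a spine of codimension at least $3$. By the $h$-cobordism theorem it is a disk, so $\Sigma_F\cong S^n$.

By Lemma \ref{lem:double} and \eqref{eq:descent}, $GR(F)$ is the ring spectrum of the pullback of $G$ to the double of $U_k$. That double is obtained from $U\times S^k$ by collapsing the spheres over $\partial U$. Writing $A_\partial=GR(G|_{\partial U})$ and applying \eqref{eq:descent} again, we get
\[GR(F)\simeq\big(A\otimes C^*(S^k)\big)\times_{A_\partial\otimes C^*(S^k)}A_\partial .\]
As an $\mathbb E_1$-ring, $C^*(S^k)\simeq\bS\ltimes\Sigma^{-k}\bS$. Indeed, it is the Koszul dual of $\Sigma^\infty_+\Omega S^k$, which is a free algebra by James's theorem. Therefore
\[GR(F)\simeq A\ltimes\Sigma^{-k}\fib(A\to A_\partial).\]
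By Lemma \ref{lem:dual} and the last assertion of Theorem \ref{thm:open}, the bimodule here is $\Sigma^{-k-m-1}D(A^+)$.
\end{proof}

\section{An Obstruction in Each Dimension}\label{sec:obstr}

In this section the coefficients are $\Z_2$, we write $\Xi=\Xi_m$, and a \textit{bimodule} is a bounded below cochain complex of $\Xi$-bimodules. We will show that $GR(F)$ is assembled from tensor products of one-sided modules in a number of steps bounded in terms of $n$, while the diagonal bimodule $\Xi$ needs more than $m$ steps.

\subsection{Small Maps of Bimodules}
Let $x_i$ and $y_i$, for $1\le i\le m$, be variables of degree $1$. Put $u_i=x_i+y_i$ and $\mathfrak p=(u_1,\dots,u_m)$. Let $R$ be obtained from $\Z_2[x,y]$ by inverting the homogeneous elements outside $\mathfrak p$. For a bimodule $X$, define a differential graded $R$-module
\[TX=\Big(X\otimes R,\ \ a\mapsto da+\sum_i(x_i\,\xi_ia+y_i\,a\xi_i)\Big).\]
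This is a localization of the standard complex computing $\operatorname{Ext}_{\Xi\otimes\Xi}(\Z_2,X)$, so $T$ is an exact functor on the derived category. The module $T\Xi$ is the Koszul complex of the $u_i$, and its cohomology is $R/\mathfrak p$.

For $0\le j\le m$ let $\Gamma_j=\bigotimes_{i\le j}(R\to R[u_i^{-1}])$, with the projections $\Gamma_{j+1}\to\Gamma_j$. Say that a map $X\to X'$ is \textit{$l$-small} if
\[H(\Gamma_{j+l}\otimes_RTX)\to H(\Gamma_j\otimes_RTX')\]
vanishes for all $0\le j\le m-l$. A bimodule is $l$-small if its identity map is. Smallness passes to retracts and to composites with other maps.

A diagram chase gives the following \textit{composition rule}. Given two composable maps of cofiber sequences, if the first is $l$-small on the quotients and the second is $l'$-small on the subobjects, then their composite is $(l+l')$-small on the middle terms.

\begin{lem}\label{lem:small}
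\leavevmode
\begin{enumerate}
\item If $P$ and $P'$ are finite-dimensional complexes of left and right $\Xi$-modules, then $P\otimes P'$ is $1$-small.
\item If $X$ is $l$-small, and $H(TX)$ is nonzero and is annihilated by a power of $\mathfrak p$, then $m<l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every nonzero homogeneous polynomial in the $x_i$ alone, or in the $y_i$ alone, is invertible in $R$. So $T(P\otimes P')$ is obtained by extension of scalars from the tensor product of two differential graded modules over graded fields. It is therefore equivalent to a sum of shifts of $R$. Now $H(\Gamma_j)$ is a union of shifts of the modules $R/(u_1^a,\dots,u_j^a)$, so $u_{j+1}$ acts injectively on it. Hence $H(\Gamma_{j+1})\to H(\Gamma_j)$ is zero.

(2) Each $TX[u_i^{-1}]$ is acyclic. So if $l\le m$, then $H(\Gamma_l\otimes_RTX)\to H(TX)$ is both zero and an isomorphism.
\end{proof}

\begin{prop}\label{prop:small}
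Let $F$ be as in Theorem \ref{thm:C}, and let $\overline\Xi_m\to GR(F)\otimes\Z_2$ be a map of $A_\infty$ algebras. Then the $\Xi$-bimodule $GR(F)^+\otimes\Z_2$ is $(2n+3)$-small.
\end{prop}

\begin{proof}
The given map makes $\Xi$ act on $\cF$. Thus $X(Z,c)=\fend(\cF|_Z)_c$ is a bimodule, naturally in $Z\subset M$ and in $c$.

First let $x$ be a point for which $F(x,\cdot)$ is Morse. Then $\cF|_x$ changes only at finitely many values $t_1<t_2<\cdots$, and just above $t_i$ it is a finite-dimensional complex $P_i$ of $\Xi$-modules. With $P_0=0$, we have the equivariant telescope presentation
\[\cF|_x\simeq\cofib\Big(\bigoplus_iP_{i-1}\otimes\cS_{t_i}\to\bigoplus_iP_i\otimes\cS_{t_i}\Big).\]
So $X(x,c)$ is the fiber of a map between finite sums of bimodules $P_i^*\otimes P_j$. By Lemma \ref{lem:small}(1), it is $2$-small for every $c$.

Choose $-\epsilon=c_0<c_1<\dots<c_{n+1}<0$. For each $x_0\in M$ and each $i$, there is $c\in(c_i,c_{i+1})$ such that $-c$ is a regular value of $w(x_0,\cdot,\cdot)$. It remains a regular value of $w(x,\cdot,\cdot)$ for all $x$ in a closed ball $O$ about $x_0$. By Proposition \ref{prop:formula}, restriction from $X(O,c)$ to any point or simplex in $O$ is an equivalence. By Sard's theorem, $O$ contains a point at which $F(x,\cdot)$ is Morse. Hence, for a simplex $\tau\subset O$, the map $X(\tau,c_i)\to X(\tau,c_{i+1})$ factors through a $2$-small bimodule.

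Triangulate $M$ so finely that this holds for all $\tau$ and all $i$. If $M=\R^n$, first replace it by a cube containing the support of $\cF$. By descent, $X(M,c)$ is the limit of the $X(\tau,c)$ over the face poset. Filtering by the length of chains in this poset gives it a natural filtration with $n+1$ graded pieces, each a finite sum of shifts of the $X(\tau,c)$. By the composition rule, $X(M,c_0)\to X(M,c_{n+1})$ is $(2n+2)$-small. This map is an equivalence, and both sides are $GR(F)\otimes\Z_2$. Adjoining the unit is an extension by $\Z_2=\Z_2\otimes\Z_2$, which is $1$-small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
In case (a), the bimodule $\Xi$ is a retract of $GR(F)^+\otimes\Z_2$, so it is $(2n+3)$-small. Since $H(T\Xi)=R/\mathfrak p$, Lemma \ref{lem:small}(2) gives $m\le2n+2$.

In case (b), Theorem \ref{thm:compare} identifies the cohomology ring of $X=GR(F)^+\otimes\Z_2$ with $\Xi\oplus\Xi\omega$. There is no cohomology in negative degrees, so truncation gives an algebra map $\overline\Xi_m\to GR(F)\otimes\Z_2$. Thus Proposition \ref{prop:small} applies. As a bimodule, $X$ is an extension of two shifts of $\Xi$, so $\mathfrak p^2$ annihilates $H(TX)$. To see that $H(TX)\neq0$, apply $T(-)\otimes_RR/\mathfrak p$ to the unit and augmentation $\Xi\to X\to\Z_2$. The element $1\in\Xi$ becomes a cycle and maps to the nonzero class $1\in R/\mathfrak p$. So $TX\otimes_RR/\mathfrak p$ is not acyclic. It is obtained from $TX$ by taking cones of the $u_i$, so $TX$ is not acyclic either. Again $m\le2n+2$.

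For the last assertion, let $A$ be the suspension spectrum of the semigroup that consists of zero and the nonconstant square-free monomials in $\xi_1,\dots,\xi_m$, based at zero. It is finite nilpotent, and $A\otimes\Z_2=\overline\Xi_m$. For all large $n$, Theorem \ref{thm:sphere} gives a sphere with
\[GR(F)^+\otimes\Z_2\simeq\Xi\ltimes\Sigma^{-n-1}\Xi^* .\]
This gives (a). The coefficient of $\xi_1\cdots\xi_m$ is a nondegenerate trace on the commutative algebra $\Xi$, so $\Xi^*\cong\Xi$ as bimodules. Together with Theorem \ref{thm:compare}, this gives (b). \qed

\end{document}
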